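\documentclass[11pt,fleqn]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esslim}{ess\,lim}

\begin{document}

\title[Generalized Characteristics via Local Medians]
{Generalized Characteristics for Finite Entropy Solutions via Local Medians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Contreras Hip, Lamy and Marconi showed that finite-entropy solutions of
Burgers' equation, and of scalar conservation laws with strictly convex flux,
have a generalized characteristic issuing from every initial point. We give a
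short and self-contained proof of their theorem, which covers every convex
$C^1$ flux. The characteristic is the limit of curves that travel at the
characteristic speed of a local median of the solution. The limit is
identified by one integration by parts, and neither the Lagrangian
representation nor the structure theory of finite-entropy solutions is needed.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns bounded weak solutions of the scalar conservation law
\begin{align}\label{eq:scl}
\partial_t u+\partial_x f(u)=0\quad\text{in }(0,T)\times\R,
\end{align}
where $f\in C^1(\R)$ is convex. The model case is Burgers' equation,
$f(u)=u^2/2$. To an entropy $\eta\in C^2(\R)$ one attaches a flux $q$, with
$q'=\eta'f'$, and the entropy production
\begin{align*}
\mu_\eta=\partial_t\eta(u)+\partial_x q(u).
\end{align*}
Kruzhkov's theory \cite{kruzhkov} requires $\mu_\eta\leq0$ for convex $\eta$.
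A bounded weak solution is a \emph{finite-entropy solution} if it satisfies
the weaker condition
\begin{align}\label{eq:finite}
\mu_\eta\text{ is a locally finite signed measure for every convex }
\eta\in C^2(\R).
\end{align}
These solutions appear in large deviation problems \cite{varadhan,mariani},
and they need not have bounded variation.

A \emph{generalized characteristic} is a Lipschitz curve $x(t)$ whose speed
is $f'(u)$ at almost every time at which the two traces of $u$ on the curve
coincide. For $BV$ solutions such curves are classical
\cite[\S~10.2]{dafermos}. Contreras Hip and Lamy \cite{CL} used them to study
the $L^2$ stability of shocks among finite-entropy solutions, and needed an
additional trace hypothesis to construct them. That hypothesis was removed by
Contreras Hip, Lamy and Marconi \cite[Theorem~1.1]{CLM}, in the only earlier
proof known to us. It combines Marconi's Lagrangian representation
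\cite{marconi-structure}, a non-crossing property of the Lagrangian curves
\cite{marconi-rectif}, a formula that decomposes the entropy flux along those
curves, and the structure theorem of De Lellis, Otto and Westdickenberg
\cite{DOW}.

We prove the theorem of \cite{CLM} without any of these ingredients, in the
following slightly stronger form.

\begin{theorem}\label{main}
Let $f\in C^1(\R)$ be convex, let $u$ be a finite-entropy solution of
\eqref{eq:scl}, and let $x_0\in\R$. There is a Lipschitz curve
$x\colon[0,T]\to\R$ with $x(0)=x_0$ and the following property. If a
measurable set $E\subset(0,T)$ and a function $w\in L^\infty(E)$ satisfy
\begin{align}\label{eq:agree}
\lim_{\e\to0^+}\frac1\e\int_E\int_{-\e}^{\e}
|u(t,x(t)+y)-w(t)|\,dy\,dt=0,
\end{align}
then $x'(t)=f'(w(t))$ for a.e.\ $t\in E$.
\end{theorem}

\begin{remark}\label{r:traces}
In \cite{CLM} the flux satisfies $f''\geq\alpha>0$, and the statement is
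phrased in terms of the traces $u^\pm$ of $u$ on the curve. These are the
bounded functions of $t$ such that
\begin{align*}
\esslim_{y\to0^+}\int_0^T|u(t,x(t)\pm y)-u^\pm(t)|\,dt=0;
\end{align*}
they exist on every Lipschitz curve by \cite{vasseur,DOW}, see
\cite[Remark~1.2]{CLM}. Averaging in $y$ gives \eqref{eq:agree} with
$E=\{u^+=u^-\}$ and $w=u^\pm$. Theorem~\ref{main} therefore yields
\begin{align*}
x'(t)=f'(u^\pm(t))\quad\text{for a.e.\ }t\text{ such that }u^+(t)=u^-(t),
\end{align*}
which is \cite[Theorem~1.1]{CLM}. The trace theorem serves only to define
$u^\pm$ in that statement, and plays no part in our proof.
\end{remark}

A familiar way to construct characteristics or shifts is to average a velocity
over a window of width $\e$, solve the resulting differential equation, and
let $\e\to0$; see Leger and Vasseur \cite{LV}. The limit is then identified by
means of a trace property with a supremum over $y$ inside the time integral,
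which is not available here. Our observation is that the difficulty disappears
if the mean is replaced by a \emph{median}. Let $m$ be a median of $u$ in the
window. For any $c\in\R$, both $f'(m)-f'(c)$ and the average of $\sgn(u-c)$
have, in the wide sense, the sign of $m-c$. Hence, if the window moves with
speed $x'=f'(m)$, then
\begin{align}\label{eq:idea}
(f'(c)-x')\sgn(u-c)
\end{align}
has nonpositive average for all $c$ at once. For a constant state $u$, these
inequalities say exactly that $x'=f'(u)$. On the other hand, \eqref{eq:idea}
is the flux, in the moving frame, of the kinetic entropy $\sgn(u-c)$ of Lions,
Perthame and Tadmor \cite{LPT}, and entropy fluxes across nearby curves can be
compared by the divergence theorem.

To state this comparison, fix $a,b\in L^\infty((0,T)\times\R)$. For a
Lipschitz curve $\gamma\colon[0,T]\to\R$ and $\e>0$, define the averaged flux
\begin{align}\label{eq:F}
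F_\e[\gamma](t)=\frac1\e\int_{\gamma(t)}^{\gamma(t)+\e}
\big(b(t,y)-\gamma'(t)\,a(t,y)\big)\,dy.
\end{align}
Thus $F_\e[\gamma]$ is computed just to the right of $\gamma$, and
$F_\e[\gamma-\e]$ just to its left.

\begin{proposition}\label{p:flux}
Assume that $\mu=\partial_ta+\partial_xb$ is a locally finite signed measure
on $(0,T)\times\R$. Let $x_\e$ and $x$ be Lipschitz curves such that, along a
sequence $\e\to0$, we have $x_\e\to x$ uniformly and
\begin{align}\label{eq:weak}
F_\e[x]\overset{*}{\rightharpoonup}F^+,\qquad
F_\e[x-\e]\overset{*}{\rightharpoonup}F^-\qquad\text{in }L^\infty(0,T).
\end{align}
Then, for every nonnegative $\psi\in C_c^\infty(0,T)$,
\begin{align*}
\limsup_{\e\to0}\left|\int_0^T\big(F_\e[x_\e]-F^+\big)\psi\,dt\right|
\leq\int_0^T|F^+-F^-|\,\psi\,dt.
\end{align*}
\end{proposition}

Proposition~\ref{p:flux} is a version of standard facts on the normal traces
of divergence-measure fields \cite{anzellotti,CF,ACM}. We prove it directly,
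with the piecewise affine test functions customary in the relative entropy
method, see e.g.\ \cite{leger}. The plan of finding a curve across which
suitable entropy fluxes have a sign, and of reading off its speed from these
signs, is already that of \cite{CLM}. The new point is that the median
produces such a curve directly. The multidimensional Lagrangian flux formula
\cite[Theorem~1.4]{CLM} is a separate result, which we neither use nor
reprove.

Section~\ref{s:proof} contains the construction and the proof of
Theorem~\ref{main}, and Section~\ref{s:flux} the proof of
Proposition~\ref{p:flux}.

\section{Proof of Theorem \ref{main}}\label{s:proof}

Fix a Borel representative of $u$ with $|u|\leq M$ everywhere, and let
$S=\max_{[-M,M]}|f'|$. With the convention $\sgn0=-1$, set
\begin{align*}
s_\e(t,z,c)=\frac1\e\int_z^{z+\e}\sgn(u(t,y)-c)\,dy.
\end{align*}
This function is Borel by Fubini's theorem, and $(2/\e)$-Lipschitz in $z$. We
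first construct the approximate characteristics. Convexity of $f$ is used only
in this step.

\begin{lemma}\label{l:median}
For each $\e>0$ there is an $S$-Lipschitz curve $x_\e\colon[0,T]\to\R$ with
$x_\e(0)=x_0$ such that, for a.e.\ $t$ and all $c\in\R$,
\begin{align}\label{eq:approx}
\big(f'(c)-x_\e'(t)\big)\,s_\e(t,x_\e(t),c)\leq2S\big(|f'(c)|+S\big)\,\e.
\end{align}
\end{lemma}

\begin{proof}
As a function of $c$, $s_\e(t,z,c)$ is nonincreasing and right-continuous. It
equals $1$ for $c<-M$ and $-1$ for $c\geq M$. So there is a number
$m_\e(t,z)\in[-M,M]$, the lower median of $u(t,\cdot)$ on $(z,z+\e)$, such
that
\begin{align*}
m_\e(t,z)\leq c\quad\Longleftrightarrow\quad s_\e(t,z,c)\leq0.
\end{align*}
This equivalence shows that $m_\e$ is Borel. Since $f'$ is nondecreasing, it
also gives
\begin{align}\label{eq:median}
\big(f'(c)-f'(m_\e(t,z))\big)\,s_\e(t,z,c)\leq0\qquad\text{for all }t,z,c.
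\end{align}
As $m_\e$ may be discontinuous, we follow it with a small delay, as in
Tonelli's classical scheme: let $x_\e(t)=x_0$ for $t\leq0$, and
\begin{align*}
x_\e(t)=x_0+\int_0^tf'\big(m_\e(\tau,x_\e(\tau-\e^2))\big)\,d\tau
\qquad\text{for }0<t\leq T.
\end{align*}
This formula defines an $S$-Lipschitz curve, successively on $[0,\e^2]$,
$[\e^2,2\e^2]$, and so on. For a.e.\ $t$ we have $x_\e'(t)=f'(m_\e(t,z))$ with
$z=x_\e(t-\e^2)$. Moreover $|x_\e(t)-z|\leq S\e^2$, so that
\begin{align*}
|s_\e(t,x_\e(t),c)-s_\e(t,z,c)|\leq2S\e.
\end{align*}
Hence \eqref{eq:approx} follows from \eqref{eq:median}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By the Arzel\`a--Ascoli theorem, along a sequence $\e\to0$ the curves $x_\e$
converge uniformly to an $S$-Lipschitz curve $x$ with $x(0)=x_0$. We show that
this curve has the required property. Let $E$ and $w$ satisfy
\eqref{eq:agree}.

Given a nonnegative $\varphi\in C_c^\infty(\R)$, put
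\begin{align*}
\eta(v)=\int_\R\sgn(v-c)\,\varphi(c)\,dc,\qquad
q(v)=\int_\R f'(c)\sgn(v-c)\,\varphi(c)\,dc.
\end{align*}
Then $\eta'=2\varphi$ and $q'=2f'\varphi=\eta'f'$. Since $\eta''$ is bounded,
$\eta$ is a difference of two smooth convex functions, and $\mu_\eta$ is a
locally finite measure by \eqref{eq:finite}. Define $F_\e$ by \eqref{eq:F}
with $(a,b)=(\eta(u),q(u))$. Integrating \eqref{eq:approx} against
$\varphi(c)\,dc$ gives
\begin{align*}
F_\e[x_\e]\leq C\e\quad\text{a.e.\ in }(0,T),
\end{align*}
with $C$ independent of $\e$. The functions $F_\e[x]$ and $F_\e[x-\e]$ are
uniformly bounded, so \eqref{eq:weak} holds along a subsequence, for some
$F^\pm$. Proposition~\ref{p:flux} then yields
$\int F^+\psi\,dt\leq\int|F^+-F^-|\,\psi\,dt$ for all nonnegative
$\psi\in C_c^\infty(0,T)$, that is,
\begin{align*}
F^+\leq|F^+-F^-|\quad\text{a.e.\ in }(0,T).
\end{align*}
Because $\eta$ and $q$ are Lipschitz, \eqref{eq:agree} implies that
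$F^+=F^-=q(w)-x'\eta(w)$ a.e.\ in $E$. We conclude that
$q(w)-x'\eta(w)\leq0$ a.e.\ in $E$, or explicitly
\begin{align}\label{eq:limit}
\int_\R\big(f'(c)-x'(t)\big)\sgn(w(t)-c)\,\varphi(c)\,dc\leq0
\quad\text{for a.e.\ }t\in E.
\end{align}

For each open interval with rational endpoints, choose one nonnegative
$\varphi\not\equiv0$ supported in it. For a.e.\ $t\in E$, the inequality
\eqref{eq:limit} holds for all of these countably many functions. Fix such a
$t$. The function $c\mapsto(f'(c)-x'(t))\sgn(w(t)-c)$ is continuous away from
$c=w(t)$, so it must be nonpositive there. Thus
\begin{align*}
f'(c)\leq x'(t)\quad\text{for }c<w(t),\qquad
f'(c)\geq x'(t)\quad\text{for }c>w(t).
\end{align*}
Letting $c\to w(t)$ from both sides gives $x'(t)=f'(w(t))$.
\end{proof}

\begin{remark}
Theorem~\ref{main} also holds for every $f\in C^3(\R)$, with no convexity
assumption: one takes the median of $f'(u)$ in place of that of $u$. Indeed,
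the proof uses only the boundedness of $u$ and \eqref{eq:finite}, and never
the equation \eqref{eq:scl} itself. If $(\eta,q)$ is a $C^2$ entropy pair for
Burgers' equation, then $(\eta\circ f',q\circ f')$ is an entropy pair for
\eqref{eq:scl}, and on $[-M,M]$ the function $\eta\circ f'$ is a difference of
convex $C^2$ functions. So $f'(u)$ satisfies \eqref{eq:finite} for Burgers'
flux, and the proof applies to it. Finally, \eqref{eq:agree} for $u$ and $w$
implies \eqref{eq:agree} for $f'(u)$ and $f'(w)$.
\end{remark}

\section{Proof of the Flux Estimate}\label{s:flux}

Two averaged fluxes differ essentially by the mass that $\mu$ puts between
their windows. We use this twice: once to compute $\mu$ on the graph
$\Sigma=\{(t,x(t))\colon0<t<T\}$, and once to compare $x_\e$ with $x$.

\begin{proof}[Proof of Proposition~\ref{p:flux}]
For a Lipschitz curve $\gamma$, the function
\begin{align*}
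H_\e[\gamma](t,y)=\min\big\{1,\,(y-\gamma(t))_+/\e\big\}
\end{align*}
is Lipschitz. Almost everywhere, its gradient equals $\e^{-1}(-\gamma'(t),1)$
in the strip $\{\gamma(t)<y<\gamma(t)+\e\}$ and vanishes outside it. Let
$K=H_\e[\gamma]-H_\e[x]$ and $r=\e+\|\gamma-x\|_\infty$. Then
\begin{align}\label{eq:K}
|K|\leq\mathbf 1_{\{|y-x(t)|\leq r\}}.
\end{align}
For $\psi\in C_c^\infty(0,T)$, the product $\psi(t)K(t,y)$ is Lipschitz with
compact support. It is an admissible test function for
$\mu=\partial_ta+\partial_xb$, because its mollifications converge uniformly
and their gradients converge in $L^1$. Testing gives
\begin{align}\label{eq:parts}
\int_0^T\big(F_\e[x]-F_\e[\gamma]\big)\psi\,dt
=\int\psi K\,d\mu+\iint\psi'Ka\,dy\,dt.
\end{align}
By \eqref{eq:K}, the last term is at most
$2r\|a\|_\infty\|\psi'\|_{L^1}$ in absolute value.

First take $\gamma=x-\e$. Then $r=2\e$, and $K=(1-|y-x(t)|/\e)_+$ converges to
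$\mathbf 1_\Sigma$ at every point. By \eqref{eq:weak} and dominated
convergence, \eqref{eq:parts} becomes in the limit
\begin{align*}
\int_0^T(F^+-F^-)\,\psi\,dt=\int_\Sigma\psi\,d\mu.
\end{align*}
As $\psi$ is arbitrary, the restriction of $\mu$ to $\Sigma$ is the image of
$(F^+-F^-)\,dt$ under $t\mapsto(t,x(t))$. This map is a homeomorphism onto
$\Sigma$, so the total variations correspond as well:
\begin{align}\label{eq:jump}
\int_\Sigma\psi\,d|\mu|=\int_0^T|F^+-F^-|\,\psi\,dt.
\end{align}

Now take $\gamma=x_\e$ and $\psi\geq0$. Again $r\to0$, so the strips in
\eqref{eq:K} shrink to $\Sigma$, and \eqref{eq:parts} gives
\begin{align*}
\limsup_{\e\to0}\left|\int_0^T\big(F_\e[x]-F_\e[x_\e]\big)\psi\,dt\right|
\leq\int_\Sigma\psi\,d|\mu|.
\end{align*}
Together with \eqref{eq:weak} and \eqref{eq:jump}, this proves the
proposition.
\end{proof}

\end{document}
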